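\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rp}{\mathbb{R}_+^{\times}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Fundamental groups of simple $C^*$-algebras]{Fundamental groups of simple $C^*$-algebras with unique trace: AF-algebras and prescribed factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every subgroup $G$ of $\Rp$, countable or not, is the fundamental group of a simple unital AF-algebra with unique trace. The algebra can be taken separable when $G$ is countable, which answers a question of Nawata and Watatani. We determine which pairs of a trace range and a fundamental group occur for separable AF-algebras. Moreover, for every factor $M$ of type $II_1$ with separable predual, the fundamental groups of the weakly dense separable simple unital $C^*$-subalgebras of $M$ with unique trace are exactly the countable subgroups of $\F(M)$.
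\end{abstract}

\section{Introduction}

The fundamental group $\F(M)$ of a factor $M$ of type $II_1$, due to Murray and von Neumann \cite{MN}, records which amplifications of $M$ are isomorphic to $M$. It is the whole multiplicative group $\Rp$ for the hyperfinite factor \cite{MN} and for $L(\mathbb{F}_\infty)$ \cite{Ra}, and it is countable for the factor of an ICC group with property (T) \cite{Co}. Popa \cite{Po} realized all countable subgroups of $\Rp$ by factors with separable predual, and Popa and Vaes \cite{PV} realized many uncountable ones.

Nawata and Watatani \cite{NW} defined the corresponding group for a simple unital $C^*$-algebra $A$ with a unique normalized trace $\tau$:
$$
\F(A)=\{\tau\otimes Tr(e)\ |\ e\in M_n(A)\text{ is a projection and } eM_n(A)e\cong A\}.
$$
They showed that it is countable if $A$ is separable, and they found two obstructions. For an additive group $E$ with $1\in E\subset\R$, put $IM_+(E)=\{t>0\ |\ tE=E\}$. Then, for infinite-dimensional $A$,
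\begin{equation}\label{eq:obs}
\F(A)\subset IM_+(\tau_*(K_0(A)))\qquad\text{and}\qquad \F(A)\subset\F(\pi_\tau(A)'').
\end{equation}
The main theorem of \cite{NW2} realizes each countable subgroup of $\Rp$ by uncountably many separable algebras. These algebras are weakly dense in Popa's factors, so they are not nuclear, and Remark 3.7 of \cite{NW2} asks whether nuclear ones exist. AF examples were known for the groups of positive units of countable subrings of $\R$ \cite{NW}, and for cyclic groups generated by prime powers (Matui and Katsura, see \cite[Example 3.12]{NW2}). The closest earlier work that we know is that of Braun \cite{Bra} on matrix types of ultramatricial algebras. For each subgroup of $\Q_+^\times$ he constructed a dimension group having it as the group of order automorphisms, acting on the order unit by multiplication.

In this paper we answer the question and remove the countability assumption as well. Let $G$ be any subgroup of $\Rp$ and put $\kappa=\max(|G|,\aleph_0)$. We show that $G$ is the fundamental group of $2^\kappa$ mutually Morita inequivalent simple unital AF-algebras with unique trace and density character $\kappa$ (Theorem \ref{thm:AF}). The density character is the smallest possible, and the number of algebras is the largest possible.

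We then determine what each obstruction in \eqref{eq:obs} allows. For the first one there is a dichotomy among separable AF-algebras with trace range $E$. If $E$ is a free abelian group, only $IM_+(E)$ occurs, as was observed in \cite{NW}. If $E$ is not free, we show that every subgroup of $IM_+(E)$ occurs (Theorem \ref{thm:range}). For the second one there is no exception. If $M$ is any factor of type $II_1$ with separable predual, then every countable subgroup of $\F(M)$ is the fundamental group of a separable $A$ with $\pi_\tau(A)''\cong M$ (Theorem \ref{thm:factor}). The proof in \cite{NW2} covers the case in which the subgroup is $\F(M)$ itself.

In all three theorems the upper bound for $\F(A)$ comes from a $K_0$-group with few automorphisms. We build such groups by a variant of Corner's method \cite{Cor}; the idea of applying that method to a group ring in order to make dimension groups is in \cite{Bra}. Uncountable groups are reached by showing that the rigidity survives infinite tensor products. To put a prescribed $K_0$-group inside a given factor, we show that generic solutions of certain relations in the factor generate universal $C^*$-algebras, whose $K$-theory can be computed.

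\section{Dimension groups and rigid abelian groups}

An AF-algebra is the closure of a directed union of finite-dimensional $C^*$-subalgebras; it need not be separable. A trace on a unital $C^*$-algebra is always normalized. For an abelian group $H$ and a nonzero homomorphism $\varphi:H\to\R$, put
$$
S(H,\varphi)=\{\lambda>0\ |\ \varphi\circ\alpha=\lambda\varphi\text{ for some }\alpha\in\mathrm{Aut}(H)\}.
$$
The first two lemmas are standard.

\begin{lem}\label{lem:S}
Let $A$ be a simple unital $C^*$-algebra with unique trace $\tau$. Then $\F(A)\subset S(K_0(A),\tau_*)$. Equality holds if $A$ is a separable AF-algebra.
\end{lem}
\begin{proof}
Let $f:A\to eM_n(A)e$ be an isomorphism and $\lambda=\tau\otimes Tr(e)$. Since $e$ is full, $f$ induces an automorphism $\alpha$ of $K_0(A)$. Uniqueness of the trace gives $(\tau\otimes Tr)\circ f=\lambda\tau$, so $\tau_*\circ\alpha=\lambda\tau_*$.

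If $A$ is a separable AF-algebra, then $K_0(A)_+=\{x\ |\ \tau_*(x)>0\}\cup\{0\}$. Hence an automorphism $\alpha$ with $\tau_*\circ\alpha=\lambda\tau_*$ is an order automorphism. Choose a projection $e\in M_n(A)$ with $[e]=\alpha([1])$. It has trace $\lambda$, and $A\cong eM_n(A)e$ by Elliott's classification theorem \cite{E}.
\end{proof}

In the same way, a Morita equivalence of such algebras induces an isomorphism of $K_0$-groups that multiplies $\tau_*$ by a constant. Thus both $K_0(A)$ and $\ker\tau_*$ are Morita invariants.

\begin{lem}\label{lem:EHS}
Let $H$ be an abelian group, $\varphi:H\to\R$ a homomorphism, and $u\in H$ an element with $\varphi(u)=1$.

(1) If a homomorphism $\omega:H\to\R$ satisfies $\omega(u)=1$, and $\omega(h)\ge0$ whenever $\varphi(h)>0$, then $\omega=\varphi$.

(2) If $H$ is countable and torsion-free and $\varphi(H)$ is dense, then there is a separable simple unital AF-algebra $A$ with unique trace $\tau$ such that $(K_0(A),[1],\tau_*)\cong(H,u,\varphi)$.
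\end{lem}
\begin{proof}
(1) If $\varphi(h)<m/n$ with $n>0$, then $\omega(mu-nh)\ge0$. Hence $\omega(h)\le\varphi(h)$, and the same holds for $-h$.

(2) With the cone $\{h\ |\ \varphi(h)>0\}\cup\{0\}$, the group $H$ is simple and unperforated. It has the Riesz interpolation property because $\varphi(H)$ is dense. By the theorem of Effros, Handelman and Shen \cite{EHS} it is the ordered $K_0$-group of a separable simple unital AF-algebra with $[1]=u$. The trace is unique by (1).
\end{proof}

We now construct the rigid groups. Fix a prime $p$ and put $k=\Z[1/p]$. Let $\Z_p\subset\Q_p$ be the $p$-adic integers and numbers, and fix a set $\Omega\subset\Z_p$ of cardinality $2^{\aleph_0}$ that is algebraically independent over $\Q$.

Let $\Lambda$ be a torsion-free abelian group, written multiplicatively. Since $\Lambda$ can be totally ordered, $\Q[\Lambda]$ is a domain whose units are the elements $c\lambda$ with $c\in\Q^\times$ and $\lambda\in\Lambda$. Let $F$ be a countable torsion-free $\Z[\Lambda]$-module of rank at least two which is free as an abelian group. Let $\Xi\subset\Omega$ be a countably infinite set, enumerated without repetition as $\{\xi_a\ |\ 0\ne a\in F\}$. Inside $\Q_p\otimes F$ put
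\begin{equation}\label{eq:V}
V=kF\oplus\bigoplus_{a\neq0}\xi_a\,k[\Lambda]a,\qquad H(F,\Xi)=V\cap(\Z_p\otimes F).
\end{equation}
Then $H=H(F,\Xi)$ is a countable $\Z[\Lambda]$-module containing $F$, and $H[1/p]=V$ is a free $k$-module. Also $H=F+pH$. Indeed, any $h\in H$ can be written as $f+pz$ with $f\in F$ and $z\in\Z_p\otimes F$, and then $z=(h-f)/p\in V$.

\begin{pro}\label{pro:rigid}
Let $(\Lambda_i,F_i,\Xi_i)_{i\in I}$ be a nonempty family of data as above, with the sets $\Xi_i$ mutually disjoint. Let $u_i$ be a member of a $\Z$-basis of $F_i$, and let $H=\bigotimes_{i\in I}H(F_i,\Xi_i)$ be the inductive limit of the finite tensor products with respect to the elements $u_i$. Put $\Lambda=\bigoplus_i\Lambda_i$ and $\Xi=\bigcup_i\Xi_i$.

(1) Every automorphism of the abelian group $H$ is multiplication by $\pm\lambda$ for some $\lambda\in\Lambda$.

(2) The isomorphism class of the abelian group $H$ determines $\Xi$.
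\end{pro}
\begin{proof}
The group $H$ is torsion-free, and $F=\bigotimes_iF_i$ is free abelian. Multiplying $p$-adic coefficients gives a homomorphism $H\to\Z_p\otimes F$. Expand $\Q\otimes H$ by means of \eqref{eq:V}. The summands are indexed by the monomials $m$ in $\Xi$ having at most one factor from each $\Xi_i$, and these monomials are linearly independent over $\Q$. So the homomorphism is injective, and we may write
$$
F\subset H\subset\Z_p\otimes F,\qquad H=F+pH,\qquad \Q H=\bigoplus_m mU_m
$$
with subspaces $U_m\subset\Q F$. Here $U_1=\Q F$, and if $\xi=\xi_{i,a}\in\Xi_i$ is the parameter attached to $a\in F_i$, then
$$
U_\xi=\Q[\Lambda_i]a\otimes\bigotimes_{j\ne i}\Q F_j .
$$
Since $H\subset\bigoplus_m m\,kF$, we also have $H\cap\Q F\subset kF\cap(\Z_p\otimes F)=F$.

Let $H'\subset\Z_p\otimes F'$ be another group of this kind and $\alpha:H\to H'$ a homomorphism. Let $\Phi$ be the $\Q_p$-linear extension of $\alpha|_F$. For every $n$, the map $\alpha-\Phi$ sends $H=F+p^nH$ into $p^n(\Z_p\otimes F')$. Hence $\alpha=\Phi|_H$.

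(2) By this linearity, the set of $z\in\Z_p$ such that $zx\in H$ for some nonzero $x\in H$ is an isomorphism invariant. It contains $\Xi$ and is contained in the field $\Q(\Xi)$. So its intersection with $\Omega$ is $\Xi$.

(1) Let $\alpha$ be an endomorphism of $H$. For $x\in\Q F$ write $\Phi x=\sum_m m\,\Phi_mx$, where the maps $\Phi_m:\Q F\to\Q F$ are $\Q$-linear. If $\xi\in\Xi_i$ and $x\in U_\xi$, then
$$
\sum_m\xi m\,\Phi_mx=\Phi(\xi x)\in\Q H .
$$
If $m$ has a factor from $\Xi_i$, then the monomial $\xi m$ does not occur in $\Q H$, and so $\Phi_mx=0$. For each $i$ the spaces $U_\xi$ with $\xi\in\Xi_i$ span $\Q F$. Therefore $\Phi_m=0$ for all $m\ne1$. The same formula now shows that $\Phi U_\xi\subset U_\xi$ for all $\xi\in\Xi$.

Let $a=\bigotimes_ia_i\in F$ be a nonzero elementary tensor. Then $\bigcap_iU_{\xi_{i,a_i}}=\Q[\Lambda]a$, a free $\Q[\Lambda]$-module of rank one. Hence $\Phi a=r_aa$ for a unique $r_a\in\Q[\Lambda]$. Suppose that two such tensors $a$ and $b$ differ only in the $i$-th place. If $a_i$ and $b_i$ are independent over $\Z[\Lambda_i]$, then $a+b$ is elementary and $\Q[\Lambda]a\cap\Q[\Lambda]b=0$, so $r_a=r_{a+b}=r_b$. Otherwise we compare both with a third element of $F_i$ independent of them, and again $r_a=r_b$. Any two elementary tensors differ in finitely many places. Thus $r_a$ is a constant $r$, and $\Phi$ is multiplication by $r$.

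If $\alpha$ is an automorphism, then $r$ is a unit of $\Q[\Lambda]$, say $r=c\lambda$. Multiplication by $c$ is then an automorphism of $H\cap\Q F=F$, so $c=\pm1$.
\end{proof}

Let $G\subset\Rp$ be a subgroup and $L$ a $\Z[G]$-module. We call a homomorphism $\varphi:L\to\R$ \emph{equivariant} if $\varphi(g\cdot x)=g\varphi(x)$ for all $g\in G$ and $x\in L$. If $\varphi$ is nonzero and equivariant, then $G\subset S(L,\varphi)$.

\section{New examples of AF-algebras}

\begin{thm}\label{thm:AF}
Let $G$ be any subgroup of $\Rp$ and put $\kappa=\max(|G|,\aleph_0)$. Then there exist $2^\kappa$ mutually Morita inequivalent simple unital AF-algebras $A$ with unique trace and density character $\kappa$ such that $\F(A)=G$. In particular, every countable subgroup of $\Rp$ is the fundamental group of continuum many separable such algebras.
\end{thm}
\begin{proof}
Choose $\Xi\subset\Omega$ of cardinality $\kappa$ and partition it into countably infinite sets $\Xi_g$, $g\in G$. For each $g$, let $\Lambda_g$ be an infinite cyclic group with generator $t_g$, and let $F_g$ be the free $\Z[\Lambda_g]$-module with basis $u_g,v_g$. Put $H_g=H(F_g,\Xi_g)$.

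By \eqref{eq:V}, $H_g[1/p]$ is a free $k[\Lambda_g]$-module with basis $u_g$, $v_g$ and the elements $\xi_aa$. So there is a homomorphism $\varphi_g:H_g\to\R$ with
$$
\varphi_g(t_g\cdot x)=g\varphi_g(x),\qquad\varphi_g(u_g)=1,\qquad\varphi_g(v_g)=\sqrt2 .
$$
Its range is dense. Let $A_g$ be the AF-algebra that Lemma \ref{lem:EHS} attaches to $(H_g,u_g,\varphi_g)$. Then $g\in\F(A_g)$ by Lemma \ref{lem:S}.

Put $A=\bigotimes_{g\in G}A_g$. This is a simple unital AF-algebra, and the product trace $\tau$ is its only trace. Since $A_g$ is a tensor factor of $A$, we have $\F(A_g)\subset\F(A)$. Hence $G\subset\F(A)$.

The $K_0$-group of a finite tensor product of AF-algebras is the tensor product of the $K_0$-groups. By continuity, $K_0(A)=\bigotimes_gH_g$ and $\tau_*=\bigotimes_g\varphi_g$. By Proposition \ref{pro:rigid}, each automorphism of $K_0(A)$ is multiplication by a finite product $\pm\prod_gt_g^{n_g}$, which multiplies $\tau_*$ by $\pm\prod_gg^{n_g}$. Lemma \ref{lem:S} gives $\F(A)\subset G$.

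The algebra $A$ has a dense subset of cardinality $\kappa$. It has no smaller one, because it is infinite-dimensional and $|K_0(A)|\geq\kappa$. Finally, there are at least $2^\kappa$ choices of $\Xi$, and $K_0(A)$ determines $\Xi$ by Proposition \ref{pro:rigid}.
\end{proof}

\begin{rem}
Both cardinals are optimal. If $A$ has infinite density character $\mu$, then $|\F(A)|\le|K_0(A)|\le\mu$. Moreover, $A$ is determined by a seminorm on the free $*$-algebra over $\Q(i)$ with $\mu$ generators, so there are at most $2^\mu$ such algebras up to isomorphism.
\end{rem}

Next we prescribe the trace range as well. The trace range of a separable simple unital infinite-dimensional AF-algebra with unique trace is a countable dense subgroup of $\R$ containing $1$. Part (1) below is contained in a remark in Section 3 of \cite{NW}, and part (2) shows that it is the only exception.

\begin{thm}\label{thm:range}
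Let $E$ be a countable dense subgroup of $\R$ containing $1$, and let $G$ be a subgroup of $\Rp$. Consider separable simple unital AF-algebras $A$ with unique trace $\tau$ such that
$$
\tau_*(K_0(A))=E\qquad\text{and}\qquad\F(A)=G .
$$

(1) If $E$ is a free abelian group, such an algebra exists if and only if $G=IM_+(E)$.

(2) If $E$ is not free, such an algebra exists if and only if $G\subset IM_+(E)$. In that case there are continuum many mutually Morita inequivalent ones.
\end{thm}
\begin{proof}
The condition $G\subset IM_+(E)$ is necessary by \eqref{eq:obs}.

(1) Algebras with trace range $E$ exist by Lemma \ref{lem:EHS}. For any of them $K_0(A)\cong E\oplus\ker\tau_*$, and each $\lambda\in IM_+(E)$ gives the automorphism $\lambda\oplus\mathrm{id}$. Hence $\F(A)=IM_+(E)$ by Lemma \ref{lem:S}.

(2) We first choose the prime $p$. By Pontryagin's criterion \cite[Theorem 19.1]{Fu}, a countable torsion-free abelian group is free if all its subgroups of finite rank are free. So $E$ has a subgroup $E'$ of finite rank $n$ that is not finitely generated. Regard $E'$ as a subgroup of $\Q^n$. If $E[1/p]$ is free over $\Z[1/p]$, then its submodule $E'[1/p]$ is finitely generated, and $d_pE'\subset\Z[1/p]^n$ for some integer $d_p\geq1$. This cannot hold for both $p=2$ and $p=3$, since then $d_2d_3E'\subset\Z^n$. Fix $p$ such that $E[1/p]$ is not free over $k=\Z[1/p]$.

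Let $G\subset IM_+(E)$. Then $G$ is countable and $E$ is a $\Z[G]$-module. Choose a countable free $\Z[G]$-module $P$ and a surjective module map $P\to E$ that kills at least two basis elements. Its kernel $F$ is a torsion-free $\Z[G]$-module of rank at least two, and it is free as an abelian group. Put
$$
H=H(F,\Xi),\qquad L=P+H\subset\Q_p\otimes P .
$$
Since $P/F$ is torsion-free, $P\cap H=F$. So the map $P\to E$ extends to an equivariant surjection $\varphi:L\to E$ with kernel $H$. The group $L$ is countable and torsion-free, and
$$
L[1/p]=kP\oplus\bigoplus_{a}\xi_a\,k[G]a
$$
is a free $k$-module. Since $k$ is a principal ideal domain, all submodules of $L[1/p]$ are free. Therefore $E$ does not embed in $L$.

Let $\alpha\in\mathrm{Aut}(L)$ satisfy $\varphi\circ\alpha=\lambda\varphi$ with $\lambda>0$. Then $\alpha(H)=H$. By Proposition \ref{pro:rigid} for a one-point index set, there are $g\in G$ and $\epsilon=\pm1$ with $\alpha(h)=\epsilon g\cdot h$ for all $h\in H$. Hence $x\mapsto\alpha(x)-\epsilon g\cdot x$ induces a homomorphism $\beta:E\to L$, and
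$$
\varphi(\beta(y))=(\lambda-\epsilon g)y\qquad(y\in E).
$$
As $\beta$ is not injective, $\lambda=\epsilon g$, and so $\lambda\in G$. Thus $S(L,\varphi)=G$.

Choose $u\in L$ with $\varphi(u)=1$. Lemmas \ref{lem:EHS} and \ref{lem:S} give the required algebra. Its Morita equivalence class determines $\ker\tau_*\cong H$, and hence $\Xi$.
\end{proof}

\begin{ex}
Every subgroup of $\Q_+^\times$ occurs with trace range $\Q$. With trace range $\Z[1/3]$, the groups that occur are $\{3^{mn}\ |\ n\in\Z\}$ for $m=0,1,2,\dots$; Matui's example in \cite{NW2} has $m=2$. In contrast, the group $\{(1+\sqrt2)^{2n}\ |\ n\in\Z\}$ does not occur with trace range $\Z[\sqrt2]$, although it does occur with trace range $\Q(\sqrt2)$.
\end{ex}

\section{New examples in a given factor}

The construction in \cite{NW2} enlarges a separable subalgebra of a factor step by step, following Blackadar \cite{Bla} and Phillips \cite{Phi}. We also proceed by successive enlargements, but we need to know the $K_0$-group after each step. We use the following three results.

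\begin{lem}[Blackadar, Proposition 2.2 of \cite{Bla}]\label{lem:Bla}
Every separable $C^*$-subalgebra of a simple $C^*$-algebra is contained in a separable simple $C^*$-subalgebra.
\end{lem}

\begin{lem}[Kishimoto, Lemma 1.1 of \cite{Ki}]\label{lem:Ki}
Let $\theta$ be an automorphism of a simple $C^*$-algebra $C$ that is not implemented by a unitary multiplier. For any $\varepsilon>0$, every nonzero hereditary $C^*$-subalgebra of $C$ contains a positive element $b$ of norm one with $\|b\theta(b)\|<\varepsilon$.
\end{lem}

\begin{lem}[Thomsen, Theorem 2.7 of \cite{Th}; see also Theorem 5.1 of \cite{AG}]\label{lem:Th}
Let $D_1$ and $D_2$ be separable $C^*$-algebras with a common finite-dimensional $C^*$-subalgebra $D_0$. For the full amalgamated free product, the natural sequence
$$
K_0(D_0)\to K_0(D_1)\oplus K_0(D_2)\to K_0(D_1*_{D_0}D_2)\to0
$$
is exact.
\end{lem}

We need one more computation. Its proof adapts the rotation argument of Cuntz \cite{Cu}.

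\begin{lem}\label{lem:proj}
Let $D$ be a separable $C^*$-algebra and $b\in D$ a positive element of norm one. Let $D'$ be the universal $C^*$-algebra generated by $D$ and a projection $r$ with $br=r$. Then $K_0(D')=K_0(D)\oplus\Z[r]$, and $[r]$ has infinite order.
\end{lem}
\begin{proof}
Let $\iota:D\to D'$ be the canonical map and $\rho:D'\to D$ the retraction with $\rho(r)=0$. Choose a representation $\pi$ of $D$ on $\ell^2$ and a unit vector $\eta$ with $\pi(b)\eta=\eta$. Extend $\pi$ to representations $\pi_0,\pi_1$ of $D'$, where $\pi_0(r)=0$ and $\pi_1(r)$ is the projection onto $\mathbb{C}\eta$. They agree modulo compact operators. So the quasihomomorphism $(\pi_1,\pi_0)$ induces a map $\delta:K_0(D')\to\Z$ with $\delta\iota_*=0$ and $\delta([r])=1$.

For $s\in[0,1]$, let $P_s$ be the rank one projection onto the vector $(\sqrt{1-s},\sqrt s\,\eta)$ of $\mathbb{C}\oplus\ell^2$. Represent $D'$ on the Hilbert $D'$-module $(\mathbb{C}\oplus\ell^2)\otimes D'$ by
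$$
\sigma_s(d)=\iota(d)\oplus(\pi(d)\otimes1)\quad(d\in D),\qquad\sigma_s(r)=P_s\otimes r .
$$
The relation $\sigma_s(b)\sigma_s(r)=\sigma_s(r)$ holds because $br=r$ and $\pi(b)\eta=\eta$. Put $\sigma=0\oplus(\pi_0\otimes1)$. Then $(\sigma_s,\sigma)$ is a homotopy of quasihomomorphisms, and
$$
\sigma_0=\mathrm{id}\oplus(\pi_0\otimes1),\qquad
\sigma_1=\iota\rho\oplus\bigl(\pi_1\otimes r+\pi_0\otimes(1-r)\bigr).
$$
Hence $x=\iota_*\rho_*(x)+\delta(x)[r]$ for all $x\in K_0(D')$. Since $\rho\iota=\mathrm{id}$ and $\rho(r)=0$, the map $(\rho_*,\delta)$ is an isomorphism onto $K_0(D)\oplus\Z$.
\end{proof}

From now on, $M$ is a factor of type $II_1$ with separable predual and trace $\tau$, and $G$ is a countable subgroup of $\F(M)$. Let $\K$ be the algebra of compact operators on $\ell^2$, with matrix units $e_{ij}$. Put
$$
N=M\,\bar\otimes\,B(\ell^2),\qquad\hat\tau=\tau\otimes Tr,\qquad J=M\otimes_{\min}\K,\qquad 1_m=1\otimes\sum_{i\le m}e_{ii}.
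$$
Then $J$ is a simple hereditary $C^*$-subalgebra of $N$, and its projections have finite trace.

Let $g\in G$ with $g\le1$, and take an isomorphism $f:M\to eMe$ with $\tau(e)=g$. Since $e$ is full, \cite[Lemma 2.5]{B} gives an isometry $w$ in the multiplier algebra of $J$ with $ww^*=e\otimes1$. Then $\Ad w^*\circ(f\otimes\mathrm{id})$ is an automorphism of $N$ that preserves $J$ and multiplies $\hat\tau$ by $g$. Choose one such automorphism for each $g$, and let $\Gamma$ be the countable group that they generate. The formula $\hat\tau\circ\gamma=\md(\gamma)\hat\tau$ defines a surjective homomorphism $\md:\Gamma\to G$.

Let $\Gamma_0\subset\Gamma$ be the normal subgroup of elements that are inner on $N$. Let $T$ be a set of representatives for $\Gamma/\Gamma_0$ containing the identity. For $\gamma\in\Gamma_0$ choose a unitary $u_\gamma\in N$ with $\gamma=\Ad u_\gamma$. We have $u_\gamma J\subset J$, because $u_\gamma xy=\gamma(x)u_\gamma y\in J$ for $x,y\in J$.

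Call a separable $C^*$-subalgebra $A\subset J$ \emph{admissible} if it contains $1\otimes\K$, is weakly dense in $N$, is $\Gamma$-invariant, and satisfies $u_\gamma A\subset A$ for all $\gamma\in\Gamma_0$. Then $A=B\otimes\K$ for a weakly dense unital $C^*$-subalgebra $B\subset M$. The unitaries $u_\gamma$ are multipliers of $A$, so $\Gamma_0$ acts trivially on $K_0(A)$. Any countable subset of $J$ lies in an admissible algebra, since only countably many operations are involved. Alternating this observation with Lemma \ref{lem:Bla}, we see that it even lies in a simple admissible algebra.

The next lemma is a version of \cite[Theorem 2.1]{Ki} for countably many automorphisms.

\begin{lem}\label{lem:irr}
A simple admissible algebra $C$ has an irreducible representation $\pi$ such that the representations $\pi\circ\gamma$, $\gamma\in T$, are mutually inequivalent.
\end{lem}
\begin{proof}
We may assume that $\Gamma\neq\Gamma_0$. Let $\theta_1,\theta_2,\dots$ enumerate the automorphisms $\Ad w\circ\gamma$ of $C$, where $\gamma\in\Gamma\setminus\Gamma_0$ and $w$ runs through a countable dense set of unitaries of the unitization $\tilde C$. The multipliers of $C$ lie in $N$ and $C$ is weakly dense, so Lemma \ref{lem:Ki} applies to each $\theta_n$.

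Put $C_1=C$. Given a nonzero hereditary subalgebra $C_n$, choose a positive $b\in C_n$ of norm one with $\|b\theta_n(b)\|<1/8$. Put $b_n=\min(2b,1)$, and let $C_{n+1}$ be the hereditary subalgebra generated by $(b-1/2)_+$. Then $\|b_n\theta_n(b_n)\|<1/2$ and $b_nb_{n+1}=b_{n+1}$.

The states taking the value $1$ at $b_n$ form a decreasing sequence of nonempty compact faces of the quasi-state space. So there is a pure state $\omega$ with $\omega(b_n)=1$ for all $n$. Then $\omega(\theta_n(b_n))=\omega(b_n\theta_n(b_n))<1/2$, and hence $\|\omega-\omega\circ\theta_n\|\ge1/2$. By density, $\omega\ne\omega\circ\Ad w\circ\gamma$ for all unitaries $w\in\tilde C$ and all $\gamma\notin\Gamma_0$. Kadison's transitivity theorem shows that $\pi_\omega\circ\gamma$ is not equivalent to $\pi_\omega$ for $\gamma\notin\Gamma_0$. Take $\pi=\pi_\omega$.
\end{proof}

Let $A$ be admissible. We shall enlarge it in two ways. Each is described by a set $X\subset J$ and a universal $C^*$-algebra $\mathcal{A}$ generated by $A$ and elements $x_\gamma$, $\gamma\in T$.

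\smallskip
(I) Let $a\in A_+$ and $t>0$, put $q=\chi_{[t,\infty)}(a)$, and let $0<c<\hat\tau(q)$. Note that $q\in J$, since $q\le a/t$. Let $X$ be the set of projections $x\in N$ with $x\le q$ and $\hat\tau(x)=c$. The relations for $\mathcal{A}=\mathcal{A}_t$ are that each $x_\gamma$ is a projection and
$$
h_t(\gamma(a))x_\gamma=x_\gamma,\qquad\text{where }h_t(s)=\min(s/t,1).
$$
In a representation, this says that $x_\gamma$ lies under the spectral projection of $\gamma(a)$ for $[t,\infty)$.

\smallskip
(II) Let $e,q\in A$ be nonzero orthogonal projections with $\hat\tau(e)=\hat\tau(q)$. Let $X$ be the set of $x\in N$ with $x^*x=e$ and $xx^*=q$. The relations for $\mathcal{A}$ are
$$
x_\gamma^*x_\gamma=\gamma(e),\qquad x_\gamma x_\gamma^*=\gamma(q).
$$

In both cases $X$ is nonempty, and each $x\in X$ defines a homomorphism $\rho_x:\mathcal{A}\to J$ that is the identity on $A$ and sends $x_\gamma$ to $\gamma(x)$. Its range is admissible. Indeed, $\gamma(x)$ and $\gamma(x)^*$ belong to $A\gamma(x)$ and $A\gamma(x)^*$ respectively, so the range is stable under multiplication by the unitaries $u_\delta$, $\delta\in\Gamma_0$. It is then $\Gamma$-invariant because $\Gamma=\Gamma_0T$.

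We compute $K_0(\mathcal{A})$ by adjoining the generators one at a time and passing to the limit. In case (I) we use Lemma \ref{lem:proj}. In case (II) each step is a full free product with $M_2(\mathbb{C})$ amalgamated over $\mathbb{C}^2$, and we use Lemma \ref{lem:Th}. The result is
\begin{equation}\label{eq:K}
K_0(\mathcal{A})=
\begin{cases}
K_0(A)\oplus\bigoplus_{\gamma\in T}\Z[x_\gamma]&\text{in case (I)},\\[2pt]
K_0(A)\big/\bigl\langle[\gamma(e)]-[\gamma(q)]\ |\ \gamma\in T\bigr\rangle&\text{in case (II)}.
\end{cases}
\end{equation}

The following proposition is the main step. It is in the spirit of the weakly dense embeddings of $C^*(\mathbb{F}_\infty)$ into factors in \cite{NB}.

\begin{pro}\label{pro:generic}
In case (II), there is $x\in X$ such that $\rho_x$ is injective. The same holds in case (I), provided that $t$ lies outside a countable set depending only on $A$ and $a$.
\end{pro}
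\begin{proof}
Let $\mathcal{P}$ be the countable set of $*$-polynomials over $\Q(i)$, without constant term, in the variables $x_\gamma$ and the members of a dense sequence in $A$. For $y\in\mathcal{P}$, let $\|y\|$ be its norm in $\mathcal{A}$. In case (I), the norm $\|y\|_t$ of $y$ in $\mathcal{A}_t$ is a nonincreasing function of $t$. We exclude the countably many $t$ at which one of these functions is discontinuous.

The set $X$ is closed in the unit ball of $N$ for the strong$^*$ topology, so it is a Polish space. The functions $x\mapsto\|\rho_x(y)\|$ are lower semicontinuous. By Baire's theorem it suffices to show that, for $y\in\mathcal{P}$ and $\varepsilon>0$, the open set
$$
O=\{x\in X\ |\ \|\rho_x(y)\|>\|y\|-\varepsilon\}
$$
is dense. Fix $x\in X$, and let $T_0\subset T$ be the finite set of indices occurring in $y$. Choose a simple admissible algebra $C$ containing $A$, $q$ and $x$, and let $\pi:C\to B(\mathcal{H})$ be given by Lemma \ref{lem:irr}. The algebra $C$ is simple, nonunital and has no minimal projections. Hence $\pi$ is faithful on $\tilde C$, and $\pi(\tilde C)$ contains no nonzero compact operator.

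\emph{Step 1.} We find operators $z_\gamma\in B(\mathcal{H})$, $\gamma\in T_0$, with
\begin{equation}\label{eq:z}
\|y(\pi,z)\|>\|y\|-\varepsilon,
\end{equation}
where $y(\pi,z)$ is obtained from $y$ by applying $\pi$ to the elements of $A$ and replacing $x_\gamma$ by $z_\gamma$. In case (I), $z_\gamma$ will be a subprojection of $\pi(\gamma(q))$. In case (II), it will be a partial isometry from $\pi(\gamma(e))$ to $\pi(\gamma(q))$.

In case (I), use continuity to choose $s>t$ with $\|y\|_s>\|y\|_t-\varepsilon$, and put $\mathcal{A}'=\mathcal{A}_s$. In case (II), put $\mathcal{A}'=\mathcal{A}$. In both cases $A$ embeds in $\mathcal{A}'$. Take a faithful unital representation of infinite multiplicity of the unitization of $\mathcal{A}'$ on a separable Hilbert space. By Voiculescu's theorem \cite{Vo}, two faithful unital representations of $\tilde A$ on separable Hilbert spaces, whose ranges contain no nonzero compact operator, are approximately unitarily equivalent. So there are faithful representations $\sigma_n$ of $\mathcal{A}'$ on $\mathcal{H}$ such that $\|\sigma_n(b)-\pi(b)\|\to0$ for all $b\in A$.

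In case (II), the initial and final projections of $\sigma_n(x_\gamma)$ converge in norm to $\pi(\gamma(e))$ and $\pi(\gamma(q))$. In case (I), choose a continuous function $h$ that is $0$ on $[0,t]$ and $1$ on $[s,\infty)$. Then $\gamma(h(a))x_\gamma=x_\gamma$ in $\mathcal{A}_s$ and $qh(a)=h(a)$ in $C$. It follows that
$$
\|(1-\pi(\gamma(q)))\sigma_n(x_\gamma)\|\le\|\sigma_n(\gamma(h(a)))-\pi(\gamma(h(a)))\|\to0 .
$$
In either case, the norm distance from $\sigma_n(x_\gamma)$ to the set of operators of the required form tends to $0$. Taking $n$ large gives \eqref{eq:z}.

\emph{Step 2.} In case (I), the subprojections of $\pi(\gamma(q))$ of infinite rank and infinite corank are strongly dense among all its subprojections. By lower semicontinuity of the norm, we may assume that $z_\gamma$ is of this kind. The projection $\pi(\gamma(x))$ is also of this kind, since $\pi(C)$ contains no nonzero compact operator. Hence there are unitaries $U_\gamma$ on $\pi(\gamma(q))\mathcal{H}$ such that
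$$
z_\gamma=U_\gamma\pi(\gamma(x))U_\gamma^*\ \text{ in case (I)},\qquad z_\gamma=U_\gamma\pi(\gamma(x))\ \text{ in case (II)}.
$$

The inclusion $C\subset N$ and the representations $\pi\circ\gamma$, $\gamma\in T_0$, are mutually disjoint factor representations. Their direct sum therefore generates the von Neumann algebra $N\oplus\bigoplus_{\gamma\in T_0}B(\mathcal{H})$. Apply Kaplansky's density theorem for unitaries to the corner given by $q$. We obtain unitaries $w_n\in qCq$ such that, in the strong$^*$ topologies,
$$
w_n\to q\ \text{ in }N,\qquad\pi(\gamma(w_n))\to U_\gamma\quad(\gamma\in T_0).
$$
Put $x_n=w_nxw_n^*$ in case (I) and $x_n=w_nx$ in case (II). Then $x_n\in X\cap C$ and $x_n\to x$, while $\pi(\rho_{x_n}(y))\to y(\pi,z)$ strongly. By \eqref{eq:z}, $x_n\in O$ for large $n$. Thus $O$ is dense.
\end{proof}

\begin{thm}\label{thm:factor}
Let $M$ be a factor of type $II_1$ with separable predual, and let $G$ be a subgroup of $\Rp$. The following are equivalent.

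(1) $G$ is a countable subgroup of $\F(M)$.

(2) There is a weakly dense separable simple unital $C^*$-subalgebra $B\subset M$ with unique trace such that $\F(B)=G$.

In this case there are continuum many mutually Morita inequivalent such algebras $B$.
\end{thm}
\begin{proof}
The implication from (2) to (1) is proved in \cite{NW}; see \eqref{eq:obs}. Assume (1), and fix an admissible algebra $A_0$.

First we choose the group that will become $K_0(B)$. Let $E$ be a countable subfield of $\R$ containing $G$ and $\hat\tau_*(K_0(A_0))$, and choose $\beta\in\R\setminus E$. Let $F$ be the free $\Z[G]$-module with basis $u,v$, and put $H=H(F,\Xi)$. By \eqref{eq:V} there is an equivariant homomorphism $\varphi_H:H\to\R$ with $\varphi_H(u)=\beta$. Consider the $\Z[G]$-module and the equivariant map
$$
L=E\oplus H,\qquad\varphi(x,h)=x+\varphi_H(h).
$$
We claim that $S(L,\varphi)=G$. Let $\alpha\in\mathrm{Aut}(L)$ satisfy $\varphi\circ\alpha=\lambda\varphi$ with $\lambda>0$. Since $E=\bigcap_np^nL$, we have $\alpha(E)=E$. In particular $\lambda=\varphi(\alpha(1,0))\in E$. By Proposition \ref{pro:rigid}, $\alpha$ acts on $L/E=H$ as $\epsilon g$ for some $g\in G$ and $\epsilon=\pm1$. Thus $\alpha(0,u)=(x,\epsilon g\cdot u)$ for some $x\in E$, which gives $(\lambda-\epsilon g)\beta=x$. As $E$ is a field and $\beta\notin E$, we get $\lambda=\epsilon g$. This proves the claim.

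Next we construct the algebra. A \emph{marking} of an admissible algebra $A$ is a homomorphism $\psi:K_0(A)\to L$ such that
$$
\varphi\circ\psi=\hat\tau_*,\qquad\psi\circ\gamma_*=\md(\gamma)\cdot\psi\quad(\gamma\in\Gamma).
$$
We mark $A_0$ by $\psi_0=(\hat\tau_*,0)$. A marked algebra $(A,\psi)$ can be enlarged, with a compatible marking, so as to meet either of the following requirements.

\smallskip
(a) Let $a\in A_+$ and $l\in L$ satisfy $0<\varphi(l)<\hat\tau(\chi_{(0,\infty)}(a))$. We require a projection $r$ with marking $l$ that is dominated by a scalar multiple of $a$.

Put $c=\varphi(l)$. Choose $t>0$ outside the exceptional set of Proposition \ref{pro:generic} and so small that $\hat\tau(\chi_{[t,\infty)}(a))>c$. Take $x$ from that proposition in case (I), and pass to $\rho_x(\mathcal{A})\cong\mathcal{A}$. By \eqref{eq:K} we may extend $\psi$ by $\psi([\gamma(x)])=\md(\gamma)\cdot l$ for $\gamma\in T$. This is a marking, because $\Gamma_0$ acts trivially on $K_0$ and $\md$ is trivial on $\Gamma_0$. Take $r=x\le a/t$.

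\smallskip
(b) Let $e,q\in A$ be nonzero projections with $\psi([e])=\psi([q])$. We require that they become equivalent.

They have the same trace. Since $A$ is stable with an approximate unit of projections, we may replace them by equivalent orthogonal projections. Take $x$ from Proposition \ref{pro:generic} in case (II). As $\psi$ kills every $[\gamma(e)]-[\gamma(q)]$, it descends by \eqref{eq:K} to a marking of $\rho_x(\mathcal{A})$.

\smallskip
We now build an increasing sequence of compatibly marked algebras $A_n=B_n\otimes\K$. When $A_n$ has been constructed, choose a countable dense set $Y_n\subset(B_n)_+$ and a countable dense set of nonzero projections of $A_n$. List requirement (b) for all pairs of these projections with equal markings. List requirement (a) for all allowed $l\in L$ and all $a$ of the form
$$
a=1_m\quad(m\geq1)\qquad\text{or}\qquad a=(b-s)_+\otimes e_{11}\quad(b\in Y_n,\ 0\le s\in\Q).
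$$
Each stage lists countably many requirements. Meeting one at each step, we can arrange that all of them are eventually met. The closure $A=B\otimes\K$ of $\bigcup_nA_n$ is admissible, and it carries the limit marking $\psi$. In particular $B$ is separable, unital and weakly dense in $M$. We identify $B$ with $B\otimes e_{11}$, so that $\psi([1])=(1,0)$.

By (a), every $l\in L$ with $\varphi(l)>0$ is the marking of a projection in $A$. By (b), projections of $A$ with equal markings are equivalent. Hence $\psi:K_0(B)\to L$ is an isomorphism.

We show that $B$ is simple. Let $I$ be a nonzero closed ideal. Choose $b\in\bigcup_nY_n$ at distance less than $1/4$ from a positive element of $I$ of norm one. Then $0\neq(b-1/2)_+\in I$. By (a), for large $m$ the ideal $I$ contains a projection with marking $(1/m,0)$. The direct sum of $m$ copies of it is equivalent to $1$, so $I=B$.

We show that $\tau|_B$ is the only trace. Let $\tau'$ be a trace on $B$. Lemma \ref{lem:EHS}(1) gives $\tau'_*\circ\psi^{-1}=\varphi$, so $\tau'$ and $\tau$ agree on projections. Let $b\in\bigcup_nY_n$, and let $\mu,\mu'$ be its spectral measures for $\tau,\tau'$. Take rational numbers $s\ge0$ and $0<c<\mu((s,\infty))$. By (a) with $l=(c,0)$, there is a projection $r\in B$ with $\tau(r)=c$ that is dominated by a multiple of $(b-s)_+$. Hence $c=\tau'(r)\le\mu'((s,\infty))$. It follows that $\mu((s,\infty))\le\mu'((s,\infty))$ for rational $s\ge0$, and then for all $s\geq0$ by right continuity. Integration gives $\tau(b)\le\tau'(b)$. By density, $\tau'-\tau$ is a positive functional on $B$. It vanishes at $1$, so it is zero.

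Finally we compute $\F(B)$. For $\gamma\in\Gamma$, the projection $\gamma(1_1)\in A$ has trace $\md(\gamma)$, and $\gamma(1_1)A\gamma(1_1)=\gamma(B)\cong B$. This projection is equivalent to one in some $M_n(B)$, so $G\subset\F(B)$. Lemma \ref{lem:S} gives $\F(B)\subset S(L,\varphi)=G$.

The quotient of $K_0(B)$ by $\bigcap_np^nK_0(B)$ is $H$, which determines $\Xi$ by Proposition \ref{pro:rigid}. Varying $\Xi$ gives continuum many Morita equivalence classes.
\end{proof}

\begin{rem}
If $M$ is not hyperfinite, the algebras $B$ are not nuclear. Since $\F(L(\mathbb{F}_\infty))=\Rp$, every countable subgroup of $\Rp$ is the fundamental group of a weakly dense subalgebra of the single factor $L(\mathbb{F}_\infty)$. This gives the main theorem of \cite{NW2} without using the factors of \cite{Po}.
\end{rem}

\begin{rem}
Theorems \ref{thm:range} and \ref{thm:factor} treat the two obstructions in \eqref{eq:obs} separately; we do not prescribe the trace range and the factor at the same time. We also leave open whether, for a free abelian group $E$, all subgroups of $IM_+(E)$ are realized with trace range $E$ by algebras that are not AF.
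\end{rem}

\end{document}
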